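\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}

\title{A slice theorem for reductive actions \\ with vanishing Atiyah class}
\author{Claude}
\date{Autonomous unpublished manuscript}
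\begin{document}

\maketitle

\begin{abstract}
\noindent{\bf Abstract.} By a theorem of Calaque, an inclusion of Lie algebroids has the
Poincar\'e-Birkhoff-Witt property exactly when its Atiyah class is zero. We determine when this
happens for the inclusion attached to an action of a reductive group on a smooth variety. The class
vanishes near an orbit if and only if the action is \'etale locally induced from a linear
representation of a reductive group. This is a Luna slice theorem with no hypothesis on the
stabilizer. It rests on an extension theorem for real or complex analytic actions that preserve a
connection. In the transitive case we obtain a description of all homogeneous spaces of reductive
groups that carry an invariant connection.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

\subsection{General context}

Let $\mathcal A\subset\mathcal L$ be an inclusion of sheaves of Lie algebroids. Extending the Lie
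algebra case \cite{CCT}, Calaque proved in \cite{Ca} that the filtered $\mathcal A$-module
$U(\mathcal L)/U(\mathcal L)\mathcal A$ is isomorphic to $S(\mathcal L/\mathcal A)$ if and only if
the Atiyah class $\alpha_{\mathcal L/\mathcal A}$ of Chen-Sti\'enon-Xu \cite{CSX} vanishes.
The class was later interpreted as an obstruction to invariant connections and to linearization
\cite{Bo,LSX,LV}. These results compare several conditions on an inclusion. They leave open the
question of which inclusions satisfy them.

For Lie algebras $\fh\subset\g$ this is an old problem, going back to Wang \cite{Wa} and Vinberg
\cite{Vi}: describe the homogeneous spaces $G/H$ with an invariant linear connection. Pikulin and
Tevelev \cite{PT} solved it, case by case, for adjoint orbits of reductive groups and their coverings.

More generally, any action of $\g$ on a manifold $X$ gives an inclusion of Lie algebroids
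(\S~\ref{sec-algebroid}). Its class $\alpha_X$ is the obstruction to a $\g$-invariant connection on
the tangent bundle \cite{LiSX}. The PBW property then says that the order filtration of
$\mathcal D_X$ splits equivariantly. Actions that preserve a connection include all isometric
actions on pseudo-Riemannian manifolds. For semisimple groups acting on Lorentz manifolds, the
points with non-compact isotropy were studied in \cite{Ko,DMZ}.

Near a point with {\it reductive} stabilizer, an algebraic action has a linear model by Luna's slice
theorem \cite{Lu} and its extension by Alper-Hall-Rydh \cite{AHR}. Likewise an analytic action of a
semisimple Lie algebra is linear near a {\it fixed} point \cite{GS,Ku}. Neither result applies
when the stabilizer has a unipotent radical. We show that, for reductive groups, the Atiyah
class is exactly the obstruction to a linear model at such a point.

\subsection{Description of the main results}

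Let $G$ be a connected complex reductive group, $X$ a smooth $G$-variety and $x\in X$.

\begin{defn}\label{def-slice}
A {\it slice} of $X$ at $x$ consists of the following data:
\begin{itemize}
\item a connected reductive group $K$, a homomorphism $\pi:K\to G$ with finite kernel, and a
$K$-module $W$;
\item a smooth affine $K$-variety $S$, an equivariant \'etale map $S\to W$, and a $K$-fixed point
$o\in S$ above $0$;
\item a $K$-stable open subset $S^\circ\subset S$ on which $\ker\pi$ acts freely, and a point
$s\in S^\circ$ such that $o\in\overline{Ks}$;
\item a $G$-equivariant \'etale map $G\times_KS^\circ\to X$ sending $[1,s]$ to $x$.
\end{itemize}
\end{defn}

Thus the stack $[X/G]$ at $x$ and the stack $[W/K]$ at a point $w$ of the null cone have a common
\'etale neighbourhood. Luna's slices are those with $s=o$. In general $K$ is larger than the
stabilizer of $x$, and $o$ is a limit point of the orbit which need not exist in $X$.

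\begin{thm}\label{thm-main}
The following conditions are equivalent:

(1) The point $x$ is in the image of a $G$-equivariant \'etale map $Y\to X$ with $\alpha_Y=0$.

(2) Some neighbourhood of $x$, for the classical topology, has a $\g$-invariant holomorphic connection.

(3) $X$ has a slice at $x$.
\end{thm}

As in \cite{Ca}, there is a version with coefficients.

\begin{thm}\label{thm-E}
For a $G$-equivariant vector bundle $\cE$ on $X$, the following conditions are equivalent:

(1) The point $x$ is in the image of a $G$-equivariant \'etale map $Y\to X$ with
$\alpha_Y=0$ and $\alpha_{\cE|_Y}=0$.

(2) Both $T_X$ and $\cE$ have $\g$-invariant holomorphic connections near $x$.

(3) $X$ has a slice at $x$ such that the pull-back of $\cE$ to $G\times_KS^\circ$ is associated with
a $K$-module.
\end{thm}

In the transitive case the problem of Wang and Vinberg is reduced to the theory of
prehomogeneous vector spaces \cite{SK}.

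\begin{cor}\label{cor-hom}
Let $H\subset G$ be a connected algebraic subgroup. The following conditions are equivalent:

(1) The PBW filtration of the $\fh$-module $U(\g)/U(\g)\fh$ splits.

(2) $G/H$ has an invariant connection.

(3) There are a connected reductive group $K\to G$ with finite kernel, a $K$-module $W$ and a vector
$w\in W$ such that $Kw$ is open in $W$ and $\fh=\fk_w$.
\end{cor}

The heart of the proof is a statement about real or complex analytic actions, with no algebraicity
assumption. Roughly, $(N,o)$ is a {\it specialization} of $(M,x)$ if a copy of the germ of $M$ at
$x$ occurs in $N$ along an orbit that accumulates at $o$ (see \S~\ref{sec-spec}). A {\it nil ideal}
of a subalgebra of $\g$ is an ideal made of nilpotent elements of $\g$.

\begin{thm}\label{thm-an}
Let a real or complex reductive Lie algebra $\g$ act on an analytic manifold $M$, preserving an
analytic connection. Let $x\in M$.

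(a) The germ $(M,x)$ has a specialization $(N,o)$ whose isotropy algebra has no non-zero nil ideal,
and is in particular reductive.

(b) If the connection is geodesically complete, then $(N,o)$ can be taken to be the germ of $M$ at a
point in the closure of the orbit of $x$.

(c) Let $\fs=\langle e,h,f\rangle\subset\g$ be an $\sltwo$-triple such that $e$ vanishes at $x$. Then
the action of $\fs$ near $x$ is analytically conjugate to a linear representation of $\fs$ near a
vector killed by $e$.
\end{thm}

Invariant tensor fields, such as metrics, are carried along in (a) and (b).

\subsection{Plan of the paper}

Section \ref{sec-2} recalls the Lie algebroids attached to an action and introduces specializations.
In Section \ref{sec-3} we contract a germ along the torus of an $\sltwo$-triple, as one does for
Slodowy slices. We then show by Moser's path method \cite{Mo} that the contracted germ contains the
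original one. Section \ref{sec-4} shows that a projective embedding of $X$ extends meromorphically to
the new point, which forces the isotropy there to be algebraic. The slice is built in Section
\ref{sec-5}; as in \cite{AHR}, the last step is Artin approximation on a categorical quotient.
Section \ref{sec-6} deals with vector bundles. The last Section assembles the proofs and gives some
examples.

\subsection{Notation and conventions}

An action of $\g$ on $M$ is a linear map $y\mapsto y_M$ to vector fields such that
$[y_M,z_M]=-[y,z]_M$. We write $\g_x$ for the isotropy algebra at $x$. For an endomorphism $b$ of a
vector space $T$, the vector field $u\mapsto bu$ is denoted $b_T$. Lie derivatives are denoted $L$. A
connection on a manifold is a connection on its tangent bundle, possibly with torsion.
Representations are finite dimensional.

An element of a reductive Lie algebra $\g$ is {\it nilpotent} if it lies in $[\g,\g]$ and is
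$\ad$-nilpotent. For any subalgebra $\fh$, the ideal $[\fh,{\rm rad}\,\fh]$ is a nil ideal
\cite[I, \S~5.3]{Bou}. Hence a subalgebra with no non-zero nil ideal is a reductive Lie algebra.

\section{Lie algebra actions and associated structures}\label{sec-2}

\subsection{The inclusion of Lie algebroids attached to an action}\label{sec-algebroid}

Let $\g$ act on a smooth variety or analytic manifold $X$. Consider the Lie algebroid
$\mathcal L=(\cO_X\otimes\g)\oplus T_X$ whose anchor is the second projection and in which the
constant sections $y\in\g$ commute with $T_X$. The sections $y-y_X$ span a Lie subalgebroid
$\mathcal A$. An $\mathcal A$-module is an $\cO_X$-module with a compatible action of $\g$, and
$$
\mathcal L/\mathcal A\cong T_X\,,\qquad U(\mathcal L)/U(\mathcal L)\mathcal A\cong\mathcal D_X\,,
$$
with $y-y_X$ acting by $-[y_X,\,\cdot\,]$. We set $\alpha_X:=\alpha_{\mathcal L/\mathcal A}$.

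By \cite[\S~3.3]{Ca}, the class $\alpha_\cE$ of an $\mathcal A$-module $\cE$ vanishes if and only if
the $\mathcal A$-action extends to an $\mathcal L$-connection such that
$[\nabla_a,\nabla_l]=\nabla_{[a,l]}$ for $a\in\mathcal A$ and $l\in\mathcal L$. As
$\mathcal L=\mathcal A\oplus T_X$, this amounts to a $\g$-invariant connection on $\cE$. So, by
\cite[Theorem 1.1]{Ca}, the following are equivalent: $\alpha_X=0$; $X$ has a $\g$-invariant
connection; $\mathcal D_X\cong S(T_X)$ as filtered $\mathcal A$-modules.

\begin{rem}
Suppose the action comes from an algebraic action of a connected reductive group. Then $\alpha_X=0$ as
soon as $T_X$ has some algebraic connection, since the Reynolds operator makes it invariant. So
condition (1) of Theorem \ref{thm-main} only asks that the classical Atiyah class of $T_Y$ be zero.
\end{rem}

\subsection{Germs and their specializations}\label{sec-spec}

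From now on $\g$ is reductive. A {\it structure} on an analytic manifold $M$ is a triple
$\sigma=(\Theta,\nabla,\tau)$. Here $\Theta(y)=y_M$ is an analytic action of $\g$, $\nabla$ is an
invariant analytic connection, and $\tau$ is a finite, possibly empty, family of invariant analytic
tensor fields. By a {\it germ} $(M,x)$ we mean a germ of manifold with a structure.

An {\it equivalence} $(M,x)\to(M',x')$ consists of an analytic isomorphism of germs $\varphi$ that
preserves $\nabla$ and $\tau$, and of an inner automorphism $\theta$ of $\g$ such that
$\varphi_*y_M=(\theta y)_{M'}$ for all $y$. The {\it orbits} of an open subset $\Omega\subset M$ are
the classes of points that can be joined by following flows of the fields $y_M$ inside $\Omega$.
These flows are equivalences, so two points of the same orbit define equivalent germs.

\begin{defn}
A germ $(N,o)$ is a {\it specialization} of $(M,x)$ if every small open neighbourhood $\Omega$ of $o$
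contains a point $x'$ such that $(N,x')$ is equivalent to $(M,x)$ and $o$ lies in the closure of the
orbit of $x'$ in $\Omega$.
\end{defn}

\begin{lem}\label{lem-trans}
Specialization is reflexive and transitive.
\end{lem}
\begin{proof}
Reflexivity is clear. Let $(N_1,o_1)$ be a specialization of $(M,x)$, let $(N_2,o_2)$ be a
specialization of $(N_1,o_1)$, and let $\Omega$ be a neighbourhood of $o_2$. Choose $o_1'\in\Omega$ as
in the definition, and identify a neighbourhood $\Omega_1$ of $o_1$ with a neighbourhood of $o_1'$ in
$\Omega$. Choose $x'\in\Omega_1$ as in the definition. The closure in $\Omega$ of the orbit of $x'$
contains $o_1'$. It is a union of orbits, because local flows are homeomorphisms that preserve
orbits. Hence it contains $o_2$.
\end{proof}

\subsection{Normal coordinates}\label{sec-normal}

Let $(M,x)$ be a germ and $T=T_xM$. We use $\exp_x$ to identify $(M,x)$ with $(T,0)$. The flow of an
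element $y\in\g_x$ fixes $x$ and preserves geodesics. Hence $y_M=\ell(y)_T$ is linear, and
$\ell:\g_x\to\gl(T)$ is a representation.

We identify $\nabla$ with its difference from the flat connection of $T$, which is a tensor field.
For each $d$, the Taylor coefficient of $\sigma$ of degree $d$ then lies in a finite dimensional
representation of $\g\oplus\gl(T)$. The action of a pair $(z,b)$ is given by
\begin{equation}\label{eq-action}
\big((z,b)\Theta\big)(y)=-[b_T,\Theta(y)]-\Theta([z,y])\,,\qquad
(z,b)\nabla=-L_{b_T}\nabla\,,\qquad (z,b)\tau=-L_{b_T}\tau\,.
\end{equation}
For $z\in\g_x$ we have $\ell(z)_T=\Theta(z)$, and therefore
\begin{equation}\label{eq-inv}
\big(z,\ell(z)\big)\,\sigma=0\,.
\end{equation}

\section{Degeneration along an $\sltwo$-triple}\label{sec-3}

\subsection{The contracted germ}

For an $\sltwo$-triple $(e,h,f)$ in $\g$, we grade $\g$ by the eigenvalues of $\ad h$. If
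$V\subset\g$ is a subspace, $\gr V$ denotes the span of the lowest degree components of its elements.
It has the same dimension as $V$.

\begin{prop}\label{prop-deg}
Let $(M,x)$ be a germ, $T=T_xM$, and $\fs=\langle e,h,f\rangle\subset\g$ an $\sltwo$-triple with
$e\in\g_x$. There exist a representation $\rho$ of $\fs$ on $T$, a structure on a neighbourhood $N$ of
$0$ in $T$, and a vector $w\in T$ with the following properties.

(i) $y_N=\rho(y)_T$ for $y\in\fs$.

(ii) $\rho(e)w=0$, and $w_t:=t^{\rho(h)}w$ tends to $0$ as $t\to0$. For all small $t>0$ there is an
equivalence $\varphi_t:(N,w_t)\to(M,x)$ with $\theta=t^{-\ad h}$.

(iii) The isotropy algebra of $N$ at $0$ contains $\gr\g_x$.

\noindent In particular $(N,0)$ is a specialization of $(M,x)$.
\end{prop}

\begin{proof}
We work in normal coordinates.

{\it Step 1: the representation $\rho$.} Let $b_T$ be the linear term of $h_M$. The linear term of the
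identity $[h_M,e_M]=-2e_M$ reads $[b,\ell(e)]=2\ell(e)$. So $\ell(e)$ is nilpotent. By the
Jacobson-Morozov theorem there is a representation $\rho$ of $\fs$ on $T$ with $\rho(e)=\ell(e)$. We
let $y\in\fs$ act on Taylor coefficients through $(y,\rho(y))$.

{\it Step 2: the contraction.} By \eqref{eq-inv}, every Taylor coefficient of $\sigma$ is killed by
$e$. It is therefore a sum of highest weight vectors, whose weights are non-negative integers. Write
$\sigma=\sum_{j\geq0}\sigma^{(j)}$, with $\sigma^{(j)}$ of weight $j$, and set
$$
\sigma_t=(\Theta_t,\nabla_t,\tau_t):=\sum_{j\geq0}t^j\sigma^{(j)}\,.
$$
Choose eigenbases of $T$ and $\g$ for $\rho(h)$ and $\ad h$. Then every Taylor monomial is a weight
vector. Hence, if the series $\sigma$ converges absolutely on a box $\Delta=\{|u_i|<r\}$, then
$\sigma_t(u)$ is an absolutely convergent series in $(t,u)$ on $\{|t|<1\}\times\Delta$.

For $0<t<1$ we have, near $0$,
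\begin{equation}\label{eq-push}
\Theta_t(y)=\big(t^{\rho(h)}\big)_*\Theta\big(t^{-\ad h}y\big)\,,\qquad
\nabla_t=\big(t^{\rho(h)}\big)_*\nabla\,,\qquad\tau_t=\big(t^{\rho(h)}\big)_*\tau\,.
\end{equation}
So $\sigma_t$ is a structure for these values of $t$. By analyticity it is a structure on $\Delta$ for
all $|t|<1$. The structure on $N$ will be $\sigma_0$.

{\it Step 3: proof of (i) and (iii).} Formula \eqref{eq-push} gives $\Theta_t(e)=\rho(e)_T$ for all
$t$. The series $\sigma_0$ has weight zero and is killed by $e$, so it is killed by $f$ as well. By
\eqref{eq-action} this means that $\Theta_0([f,y])=-[\rho(f)_T,\Theta_0(y)]$ for all $y\in\g$. Taking
$y=e$ we get $\Theta_0(h)=\rho(h)_T$. Taking $y=h$ we then get $\Theta_0(f)=\rho(f)_T$. This is (i).

Let $y\in\g_x$ have lowest component $y_j$, of degree $j$. By \eqref{eq-push}, the field
$\Theta_t(t^{-j}t^{\ad h}y)$ vanishes at $0$. Letting $t\to0$ we see that $\Theta_0(y_j)$ vanishes at
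$0$. This is (iii).

{\it Step 4: the family $\sigma_t$ is trivial.} By (i), the vector field
$$
Z_t:=\frac{\Theta_t(h)-\rho(h)_T}{t}
$$
is analytic in $(t,u)$, including at $t=0$. By construction $t\partial_t\sigma_t=(h,\rho(h))\sigma_t$.
Since $\sigma_t$ is a structure, formula \eqref{eq-action} gives
\begin{align*}
t\partial_t\Theta_t(y)&=-[\rho(h)_T,\Theta_t(y)]+[\Theta_t(h),\Theta_t(y)]=t\,[Z_t,\Theta_t(y)]\,,\\
t\partial_t\nabla_t&=-L_{\rho(h)_T}\nabla_t+L_{\Theta_t(h)}\nabla_t=t\,L_{Z_t}\nabla_t\,,
\end{align*}
and similarly for $\tau_t$. Thus $\partial_t\sigma_t=L_{Z_t}\sigma_t$.

Let $\psi_t$ be the solution of $\partial_t\psi_t=-Z_t\circ\psi_t$ with $\psi_0={\rm id}$. For small
$|t|$ it is defined and analytic on a fixed neighbourhood $N$ of $0$. We have
$\partial_t(\psi_t^*\sigma_t)=\psi_t^*(\partial_t\sigma_t-L_{Z_t}\sigma_t)=0$, so that
\begin{equation}\label{eq-moser}
\psi_t^*\sigma_t=\sigma_0\,.
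\end{equation}

{\it Step 5: proof of (ii).} For small $t$ let $c(t):=\psi_t^{-1}(0)$. This is an analytic curve with
$c(0)=0$. Differentiating $\psi_t(c(t))=0$ and using \eqref{eq-moser} we get
$$
d\psi_t\big(tc'(t)\big)=tZ_t(0)=\Theta_t(h)(0)=d\psi_t\big(\rho(h)c(t)\big)\,.
$$
So $tc'=\rho(h)c$. The $j$-th Taylor coefficient of $c$ therefore has weight $j$. Hence
$c(t)=t^{\rho(h)}w$, where $w$ is a sum of vectors of positive weights.

By \eqref{eq-push} and \eqref{eq-moser}, the map $\varphi_t:=t^{-\rho(h)}\circ\psi_t$ is an equivalence
$(N,w_t)\to(M,x)$ with $\theta=t^{-\ad h}$. As $e_M$ vanishes at $x$, the field $e_N$ vanishes at
$w_t$, and so $\rho(e)w=0$.

Finally, up to parametrization $t\mapsto w_t$ is an integral curve of $h_N$, and it tends to $0$. So
$(N,0)$ is a specialization of $(M,x)$.
\end{proof}

\subsection{Growth of the isotropy}

\begin{lem}\label{lem-grow}
In Proposition \ref{prop-deg}, assume that $e\neq0$ lies in a nil ideal of $\g_x$. Then the isotropy
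algebra of $N$ at $0$ has larger dimension than $\g_x$.
\end{lem}
\begin{proof}
It contains $\gr\g_x$ and $f$, so it is enough to see that $f\notin\gr\g_x$. By Engel's theorem, a nil
ideal of $\g_x$ acts by zero on the composition factors of the $\g_x$-module $\g$. Hence
$\kappa(e,\g_x)=0$, where $\kappa$ is the Killing form of $\g$. On the other hand, if $y$ has lowest
component $f$, then $\kappa(e,y)=\kappa(e,f)\neq0$.
\end{proof}

\begin{thm}\label{thm-spec}
Every germ has a specialization whose isotropy algebra has no non-zero nil ideal.
\end{thm}
\begin{proof}
If $\g_x$ has a non-zero nil ideal, pick $e\neq0$ in it, complete $e$ to an $\sltwo$-triple, and apply
Proposition \ref{prop-deg}. Then start again with $(N,0)$. By Lemma \ref{lem-grow} the process stops
after at most $\dim\g$ steps. We conclude by Lemma \ref{lem-trans}.
\end{proof}

\subsection{What if the connection is complete?}

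\begin{prop}\label{prop-complete}
Let $M$ be a manifold with a structure whose connection is geodesically complete. Then every
specialization $(N,o)$ of $(M,x)$ is equivalent to the germ of $M$ at a point in the closure of the
orbit of $x$.
\end{prop}
\begin{proof}
Apply the inverse function theorem to $(m,v)\mapsto(m,\exp_mv)$. We get a connected neighbourhood
$\Omega$ of $o$ and an analytic map $\log:\Omega\times\Omega\to TN$ with $\log_mm=0$ and
$\exp_m\log_mm'=m'$. Choose $x'\in\Omega$ as in the definition of a specialization, and an equivalence
$\varphi:(N,x')\to(M,x)$. By completeness,
$$
\tilde\varphi:=\exp_x\circ\,d\varphi_{x'}\circ\log_{x'}
$$
is an analytic map $\Omega\to M$, and it agrees with $\varphi$ near $x'$.

By analytic continuation $d\tilde\varphi$ is parallel, hence invertible at every point. For the same
reason $\tilde\varphi$ intertwines the actions up to $\theta$ and preserves $\tau$. So it is an
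equivalence $(N,o)\to(M,\tilde\varphi(o))$. It maps the orbit of $x'$ in $\Omega$ into the orbit of
$x$, so $\tilde\varphi(o)$ lies in the closure of the latter.
\end{proof}

\section{What if the action is algebraic?}\label{sec-4}

From now on we work over $\C$, and $\g$ is the Lie algebra of a connected reductive group $G$. We fix
a $G$-module $U$ and write $\PP=\PP(U)$ for its space of lines.

A {\it chart} of a germ $(M,x)$ is a germ of meromorphic map $F$ from $(M,x)$ to $\PP$ which is
generically an immersion and which is equivariant, meaning that $dF(y_M)=y_\PP\circ F$ for all
$y\in\g$. An equivalence of germs with charts is an equivalence $(\varphi,\Ad g)$, with $g\in G$, such
that $F'\circ\varphi=g\circ F$. Flows of the action are equivalences in this finer sense. We define
specializations of germs with charts as before, and Lemma \ref{lem-trans} holds with the same proof.

\subsection{Extension of charts}

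We use the following form of the Hartogs-Levi theorem. Let $D$ be a ball in a complex vector space and
let $0<r_1<r_2$. Then every meromorphic function on $\{z\in\C^2:r_1<|z|<r_2\}\times D$ extends to
$\{|z|<r_2\}\times D$. Indeed the second domain is the envelope of holomorphy of the first one, and
meromorphic functions extend to envelopes of holomorphy \cite{KS}.

\begin{lem}\label{lem-chart}
In Proposition \ref{prop-deg}, let $F$ be a chart of $(M,x)$. Then $(N,0)$ has a chart $F_0$ such that
$(N,w_t,F_0)$ is equivalent to $(M,x,F)$ for all small $t>0$.
\end{lem}
\begin{proof}
The triple $\fs$ integrates to a homomorphism ${\rm SL}_2\to G$, and $\rho$ integrates to an action of
${\rm SL}_2$ on $T$. We shrink $N$ to a ball for an ${\rm SU}(2)$-invariant norm. By property (i),
every $k\in{\rm SU}(2)$ then acts on $N$ and satisfies $k_*y_N=(\Ad k\,y)_N$.

Let $\varepsilon=(1,0)\in\C^2$. Since $\rho(e)w=0$, there is an ${\rm SL}_2$-equivariant polynomial map
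$\beta:\C^2\to T$ with $\beta(\varepsilon)=w$. It satisfies $\beta(t\varepsilon)=w_t$ and $\beta(0)=0$.
Fix $r>0$ such that $\varphi_r$ is defined and $\beta$ maps the closed ball of radius $r$ into $N$. Let
$F_r$ be the chart of $(N,w_r)$ obtained by transporting $F$ through $\varphi_r$.

The group ${\rm SU}(2)$ acts simply transitively on the sphere $\{|z|=r\}$. For $z_0=k(r\varepsilon)$,
the map $k\circ F_r\circ k^{-1}$ is a chart of $(N,\beta(z_0))$. We regard it as a germ of meromorphic
map on $\C^2\times N$ at $(z_0,\beta(z_0))$ that does not depend on the first variable. By
equivariance, $F_r\circ k=k\circ F_r$ for $k$ close to $1$. So these germs patch together along the
compact set $\{(z,\beta(z)):|z|=r\}$. For some small $\delta>0$ they define a meromorphic map
$\tilde F$ on the part $|z|>r-\delta$ of
$$
\mathcal B:=\big\{(z,m):|z|<r+\delta\,,\ |m-\beta(z)|<\delta\big\}\subset\C^2\times N\,.
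$$

In the coordinates $(z,m-\beta(z))$ the domain $\mathcal B$ is a product of two balls. Applying the
Hartogs-Levi theorem to ratios of homogeneous coordinates, we extend $\tilde F$ to $\mathcal B$. By the
identity theorem, the extension still satisfies $\partial_z\tilde F=0$, and is still equivariant and
generically immersive in the variable $m$.

Hence, for $0\leq t\leq r$, the germ of $\tilde F$ at $(t\varepsilon,w_t)$ is given by a chart $F_t$ of
$(N,w_t)$, where $w_0=0$. For $t>0$ the chart $F_t$ is the continuation of $F_r$ along an integral
curve of $h_N$. So $(N,w_t,F_t)$ is equivalent to $(N,w_r,F_r)$, and thus to $(M,x,F)$. For small $t$,
the chart $F_t$ is the germ of $F_0$ at $w_t$.
\end{proof}

Using this Lemma at each step of the proof of Theorem \ref{thm-spec}, we get:

\begin{prop}\label{prop-spec-chart}
Every germ with a chart has a specialization $(N,o,F)$ whose isotropy algebra has no non-zero nil
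ideal.
\end{prop}

\subsection{The group $K$}

\begin{lem}\label{lem-K}
Let $(N,o,F)$ be a germ with a chart, written in normal coordinates on $T=T_oN$.

(i) $\{(y,\ell(y)):y\in\g_o\}$ is the Lie algebra of a connected algebraic subgroup
$K\subset G\times{\rm GL}(T)$, and the projection $\pi:K\to G$ has finite kernel.

(ii) If $\g_o$ has no non-zero nil ideal, then $K$ is reductive.

(iii) In that case there are a character $\chi$ of $K$ and a holomorphic germ $\xi:(T,0)\to U$ with
coprime components such that $F=[\xi]$, and such that every homogeneous component of $\xi$ is a
$K$-equivariant map $T\to U':=U\otimes\chi^{-1}$.
\end{lem}
\begin{proof}
Write $F=[\xi]$, where $\xi$ is holomorphic with coprime components.

(i) The pairs $(g,a)\in G\times{\rm GL}(T)$ such that $F\circ a=g\circ F$ form a subgroup. It is defined
by the vanishing of the Taylor coefficients of $(\xi\circ a)\wedge(g\xi)$, so it is algebraic. Let $K$
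be its identity component. The Lie algebra of $K$ consists of the pairs $(y,b)$ with
$dF(b_T)=y_\PP\circ F$. Now $y_\PP\circ F=dF(y_N)$ and $F$ is generically an immersion. So the
condition reads $b_T=y_N$, that is, $y\in\g_o$ and $b=\ell(y)$. In particular $d\pi$ is injective.

(ii) The map $d\pi$ identifies the Lie algebra of the unipotent radical of $K$ with a nil ideal of
$\g_o$.

(iii) The group $K$ acts on holomorphic germs $(T,0)\to U$. For $k\in K$, the germ $k\xi$ is again a
lift of $F$ with coprime components, so it is a unit times $\xi$. The lowest homogeneous component of
$\xi$ therefore spans a $K$-stable line; let $\chi$ be its character. Average $\chi(k)^{-1}k\xi$ over a
maximal compact subgroup of $K$, on a small invariant ball. The result is a lift of $F$ with the same
lowest component as $\xi$, so it is a unit times $\xi$. Its homogeneous components are equivariant for
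the compact subgroup, and hence for $K$.
\end{proof}

We identify $\fk={\rm Lie}(K)$ with $\g_o$.

\section{Construction of the slice}\label{sec-5}

In this Section $X$ is a smooth $G$-variety, which we may assume connected, with an invariant
holomorphic connection near $x$. By Sumihiro's theorem \cite{Su}, a $G$-stable open neighbourhood $X_0$
of $x$ embeds equivariantly as a locally closed subvariety of $\PP=\PP(U)$, for some $G$-module $U$.
This embedding is a chart of $(X,x)$. Let $(N,o,F)$ be a specialization given by Proposition
\ref{prop-spec-chart}, and let $T$, $K$, $U'$, $\xi$ be as in Lemma \ref{lem-K}. Let $C\subset U'$ be
the affine cone over $\overline{X_0}$.

The evaluation map $p:\g\to T$, $y\mapsto y_N(o)$, is $K$-equivariant and has kernel $\fk$. Choose
$K$-stable complements
$$
\g=\fk\oplus\fm\,,\qquad T=p(\g)\oplus W\,.
$$
Note that
\begin{equation}\label{eq-dim}
\dim G-\dim K+\dim W=\dim X\,.
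\end{equation}

\subsection{The analytic slice}

\begin{lem}\label{lem-w}
There are a ball $B\subset W$ centred at $0$, on which $\xi$ is holomorphic, and a point $w\in B$ such
that:

(i) $\xi(B)\subset C$, $\xi(w)\neq0$ and $[\xi(w)]\in Gx$;

(ii) the map $(g,u)\mapsto g[\xi(u)]$, from $G\times B$ to $X$, is a submersion at $(1,w)$;

(iii) every homogeneous $K$-invariant polynomial of positive degree on $W$ vanishes at $w$.
\end{lem}
\begin{proof}
The action of $\g$ on $N$ integrates to a local action of $G$. For small balls $B_\fm\subset\fm$ and
$B\subset W$, the map $(y,u)\mapsto\exp(y)\cdot u$ is an isomorphism from $B_\fm\times B$ onto a
neighbourhood $\Omega$ of $o$. Choose $x'=\exp(y)\cdot w\in\Omega$ as in the definition of a
specialization. The point $w$ is in the orbit of $x'$ in $\Omega$. So $(N,w,F)$ is equivalent to
$(X,x)$ with its embedding in $\PP$.

This means that $F$ is holomorphic at $w$, and is a local isomorphism from $N$ to $X_0$ sending $w$ into
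$Gx$. If $\Omega$ is small, the zero set of $\xi$ has codimension at least two in $\Omega$, and is
therefore the indeterminacy locus of $F$. So $\xi(w)\neq0$. By the identity theorem $\xi$ takes its
values in $C$. This proves (i). The map in (ii) is $(g,u)\mapsto F(g\cdot u)$, and
$(g,u)\mapsto g\cdot u$ is a submersion at $(1,w)$. This proves (ii).

Let $q$ be a $K$-invariant polynomial on $W$, and define $\tilde q$ on $\Omega$ by
$\tilde q(\exp(y)\cdot u)=q(u)$. Every $g\in G$ close to $1$ can be written $\exp(y)\pi(k)$, with
$y\in\fm$ small and $k$ close to $1$. Since $\fk$ acts linearly on $N$, we get
$\tilde q(g\cdot u)=q(ku)=q(u)$. So $\tilde q$ is $\g$-invariant near $o$, and hence on $\Omega$. It is
then constant on the closure of the orbit of $w$, which contains $o$. Thus $q(w)=q(0)$.
\end{proof}

\subsection{Algebraization}

Let $R=\cO(W)^K$, let $R_+$ be its augmentation ideal, and let $\widehat R$ be the completion of $R$ at
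$R_+$. Set $Q={\rm Spec}\,R$, with origin $0$. By Lemma \ref{lem-w}(iii), the point $w$ lies above
$0\in Q$.

For a $K$-module $V$, the graded $R$-module of covariants $M_V=(\cO(W)\otimes V)^K$ is finitely
generated. So $M_V\otimes_R\widehat R$ is the product of the homogeneous components of $M_V$. Let
$b_1,\dots,b_n$ be homogeneous generators of $M_{U'}$. By Lemma \ref{lem-K}(iii), the Taylor series of
$\xi|_W$ can be written
$$
\xi|_W=\sum_ia_ib_i\,,\qquad a_i\in\widehat R\,.
$$

The cone $C$ is the zero set of a $K$-equivariant homogeneous polynomial map $P:U'\to V$: take the map
given by all forms of some large degree $d$ that vanish on $C$. We have
$$
P\Big(\sum_ia_ib_i\Big)=\sum_{|\nu|=d}a^\nu P_\nu\,,\qquad\text{with }P_\nu\in M_V\,.
$$
Choose a finite presentation of $M_V$. The vanishing of this expression then becomes a finite system of
polynomial equations with coefficients in $R$. Its unknowns are the $a_i$ and the coefficients of the
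relations in the presentation. By Lemma \ref{lem-w}(i), the system has a solution in $\widehat R$.

Artin's approximation theorem \cite[Theorem 1.10]{Ar} says that such a system has a solution on an
\'etale neighbourhood of $0$ that agrees with the formal one to any prescribed order. So there are an
affine \'etale neighbourhood $(Q',0')\to(Q,0)$ and functions $a_i'\in\cO(Q')$, congruent to $a_i$
modulo $R_+^2\widehat R$, such that $\xi':=\sum_ia_i'b_i$ is a $K$-equivariant morphism
$$
\xi':S:=W\times_QQ'\longrightarrow C\,.
$$
The $K$-variety $S$ is affine and \'etale over $W$. Set $s=(w,0')$. The fibre of $S$ above $0'$ is the
null cone of $W$, so the closure of $Ks$ contains the fixed point $(0,0')$.

\begin{lem}\label{lem-jet}
The $1$-jet of $\xi'$ at $s$ is equal to the $1$-jet of $\xi|_W$ at $w$.
\end{lem}
\begin{proof}
Choose $\bar a_i\in R$ congruent to $a_i$ modulo $R_+^2\widehat R$, and set $\bar\xi=\sum_i\bar a_ib_i$.
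The functions $a_i'-\bar a_i$ vanish to order two at $0'$, so $\xi'-\bar\xi$ vanishes to order two at
$s$. Every homogeneous component of $\xi|_W-\bar\xi$ lies in $R_+^2M_{U'}$, so it vanishes to order two
at $w$. The series of these components converges locally uniformly on $B$. Hence $\xi|_W-\bar\xi$
vanishes to order two at $w$.
\end{proof}

Let $S^\circ$ be the set of points $m\in S$ such that $\xi'(m)\neq0$, $[\xi'(m)]\in X_0$, and
$$
\Phi:(g,m)\longmapsto g[\xi'(m)]\in X
$$
is smooth at $(1,m)$. It is open and $K$-stable. It contains $s$, by Lemmas \ref{lem-w} and
\ref{lem-jet}.

\begin{prop}\label{prop-slice}
The group $\ker\pi$ acts freely on $S^\circ$, and $\Phi$ induces a $G$-equivariant \'etale map
$G\times_KS^\circ\to X$ that sends $[1,s]$ into $Gx$.
\end{prop}
\begin{proof}
The smooth map $\Phi:G\times S^\circ\to X$ is invariant under the action
$k(g,m)=(g\pi(k)^{-1},km)$ of $K$, whose stabilizers are finite. By \eqref{eq-dim}, the kernel of
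$d\Phi$ is exactly the tangent space to the $K$-orbits. In particular $\Phi(1,\cdot)$ is an immersion.

Let $\gamma\in\ker\pi$ fix a point $m\in S^\circ$. The immersion $\Phi(1,\cdot)$ is
$\gamma$-invariant, so $\gamma$ acts trivially on $T_mS=W$. It also acts trivially on $p(\g)$, hence on
$T$. As $K\subset G\times{\rm GL}(T)$, we get $\gamma=1$.

So $K$ acts freely on $G\times S^\circ$. All $K$-orbits in the affine variety $G\times S$ have the same
dimension, and are therefore closed. Thus $G\times_KS^\circ$ is an open subset of the affine quotient of
$G\times S$, and $G\times S^\circ$ is a principal $K$-bundle over it \cite{Lu}. The map induced by
$\Phi$ is \'etale, by the description of $\ker d\Phi$.
\end{proof}

After conjugating $\pi$ by an element of $G$, we may assume that $[1,s]$ is sent to $x$. We have
obtained a slice of $X$ at $x$.

\section{The case of an equivariant vector bundle}\label{sec-6}

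\begin{prop}\label{prop-conv}
Given a slice, set $Y=G\times_KS^\circ$. Then $T_Y$, as well as every vector bundle on $Y$ associated
with a $K$-module, has a $G$-invariant algebraic connection.
\end{prop}
\begin{proof}
Choose a $K$-stable decomposition $\g=\fk\oplus\fm$. The left translates of $\fm$, together with
$T_{S^\circ}$, define a $G$-invariant connection on the principal $K$-bundle $G\times S^\circ\to Y$.
It induces an invariant connection on each associated bundle. Since $S\to W$ is \'etale, the horizontal
bundle is the trivial bundle with fibre the $K$-module $\fm\oplus W$. So $T_Y$ is an associated bundle.
\end{proof}

\begin{prop}\label{prop-E}
Let $\cE$ be an equivariant vector bundle on $X$. Assume that $T_X$ and $\cE$ have invariant holomorphic
connections near $x$. Then $X$ has a slice at $x$ on which $\cE$ is associated with a $K$-module.
\end{prop}
\begin{proof}
Let $r$ be the rank of $\cE$. The frame bundle $X'$ of $\cE$ is a smooth variety with an action of
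$G'=G\times{\rm GL}_r$. Near a frame $x'$ at $x$, the connection of $\cE$ splits $T_{X'}$ into the
pull-back of $T_X$ and the vertical bundle. We give the first summand the pulled back connection. We
give the second one the connection for which the fields $z_{X'}$, $z\in\gl_r$, are parallel. The sum is
a $\g'$-invariant connection on $X'$.

Apply Section \ref{sec-5} to $(X',x')$. For $0\neq z\in\gl_r$, the field $z_N$ is parallel and non-zero
on an open subset of $N$. So it is parallel on $N$ and does not vanish at $o$. Hence
$\fk\cap\gl_r=0$, and $K\to G$ has a finite kernel $\Gamma$.

Let $\gamma\in\Gamma$ fix a point $m\in S^\circ$. The image of $\gamma$ in ${\rm GL}_r$ fixes the frame
$\Phi(1,m)$, so it is trivial. Then $\gamma=1$ by Proposition \ref{prop-slice}. Thus $\Gamma$ acts
freely on $S^\circ$.

Now $G'\times_KS^\circ$ is the principal ${\rm GL}_r$-bundle over $G\times_KS^\circ$ associated with
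$K\to{\rm GL}_r$. The \'etale map $G'\times_KS^\circ\to X'$ is a morphism of principal bundles. It
therefore covers an \'etale map $G\times_KS^\circ\to X$, and it identifies the pull-back of $\cE$ with
the bundle associated with the $K$-module $\C^r$.
\end{proof}

\section{Proof of the main Theorems and perspectives}\label{sec-7}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-E}]
By \S~\ref{sec-algebroid}, the classes in (1) vanish if and only if invariant connections exist on $Y$.
An \'etale map is a local isomorphism for the classical topology, so (1) implies (2). That (2) implies
(3) is proved in Section \ref{sec-5} and Proposition \ref{prop-E}. That (3) implies (1) is Proposition
\ref{prop-conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-an}]
Part (a) is Theorem \ref{thm-spec}, and part (b) follows from Proposition \ref{prop-complete}. For (c),
use the notation of Proposition \ref{prop-deg}. The map $\varphi_t\circ t^{\rho(h)}:(T,w)\to(M,x)$
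sends $\rho(y)_T$ to $y_M$ for every $y\in\fs$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hom}]
By \cite{CCT}, condition (1) is equivalent to $\alpha_{\g/\fh}=0$. This vanishing means that the
representation $\fh\to\gl(\g/\fh)$ extends to an $\fh$-equivariant linear map $\g\to\gl(\g/\fh)$. By
Wang's theorem \cite{Wa} (see also \cite{Bo}), such maps correspond to invariant connections on $G/H$.
So (1) and (2) are equivalent.

Assume (2), take a slice at the base point, and let $w\in W$ be the image of $s$. Equivariant \'etale
maps preserve isotropy algebras, so $\fh=\fk_w$. Comparing dimensions gives
$\dim W=\dim K-\dim H$, so that $Kw$ is open.

Assume (3), and choose a $K$-stable decomposition $\g=\fk\oplus\fm$. Then $\g/\fh\cong\fm\oplus W$ as
$\fh$-modules, and $\g\to\fk\to\gl(\fm\oplus W)$ is the required extension.
\end{proof}

The tensors $\tau$ give further information on $W$. Here is the case of a metric.

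\begin{cor}
If $X$ has an invariant holomorphic Riemannian metric near $x$, then it has a slice at $x$ in which $W$
is an orthogonal $K$-module. In particular, let $G$ be a real or complex reductive algebraic group and
$H$ an algebraic subgroup. If $G/H$ has an invariant pseudo-Riemannian (resp.\ holomorphic Riemannian)
metric, then $H$ is reductive.
\end{cor}
\begin{proof}
Take for $\nabla$ the Levi-Civita connection and for $\tau$ the metric. On $N$ the tensor $\tau$ is
parallel by analytic continuation, so it is non-degenerate at $o$. Hence the $K$-module
$T\cong\fm\oplus W$ is orthogonal. The module $\fm$ is orthogonal too, for the trace form of a faithful
$G$-module. A $K$-module is orthogonal if and only if it is self-dual and its irreducible constituents
of symplectic type have even multiplicity. So $W$ is orthogonal.

For the last claim we complexify and pass to identity components. Then $K$ has an open orbit in $W$ and
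preserves a non-degenerate quadratic form. This forces $W=0$, so that $\fh=\fk$.
\end{proof}

\begin{rems}
(1) Let $H\subset{\rm SL}_3$ be a maximal unipotent subgroup. It lies in no proper reductive subgroup,
and ${\rm SL}_3$ has no open orbit in a module of dimension five. So the PBW filtration of
$U(\mathfrak{sl}_3)/U(\mathfrak{sl}_3)\fh$ does not split, although ${\rm SL}_3/H$ is quasi-affine.

(2) One cannot ask $\pi$ to be injective. If $\fh\subset\mathfrak{sl}_3$ is spanned by a regular
nilpotent element, then condition (3) of Corollary \ref{cor-hom} holds only for the principal $\sltwo$
and $W=\C^2$. The corresponding map ${\rm SL}_2\to{\rm SL}_3$ has a kernel of order two.

(3) Without algebraicity, the isotropy in Theorem \ref{thm-an}(a) need not act semisimply on $\g$. Let
$\gl_2$ act on ${\rm SL}_2$, with $\sltwo$ acting by left translations and the centre by right
translations along a unipotent subgroup. This action is transitive and preserves a complete
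bi-invariant connection. By Proposition \ref{prop-complete}, the isotropy algebra of any specialization
is conjugate to $\C(1+e)$, with $e\neq0$ nilpotent.
\end{rems}

\subsection*{Perspectives}

Analyticity enters in Step 2 of the proof of Proposition \ref{prop-deg}, where positivity of the weights
of the Taylor coefficients makes the contraction converge. We do not know what remains of Theorem
\ref{thm-an} for $C^\infty$ actions. Reductivity of $\g$ enters through the Jacobson-Morozov theorem,
and the inclusions with vanishing Atiyah class remain to be described when $\g$ is, for instance,
nilpotent. Finally, the slices are local along one orbit. One may ask whether they glue to a canonical
equivariant orbifold completion of any smooth $G$-variety with $\alpha_X=0$.

\end{document}
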